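\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A uniform bound for bounded ratios of minors]{A uniform bound for bounded ratios of minors of totally positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjectures of Fallat, Gekhtman and Johnson and of Boocher and Froehle assert that a ratio of products of minors which is bounded on totally positive matrices is bounded by $1$. We prove this up to a constant per factor that depends only on the number of rows: on $k\times n$ matrices, a bounded ratio with $d$ factors is at most $C_k^{\,d}$, for every $n$. We deduce it from an approximation theorem. For each totally positive matrix we construct a random point of the positive tropical Grassmannian which reproduces the logarithm of every minor with expected error $O(k^2\log k)$. A single tropical point must in general make an error of order $\log n$. The bound extends to ratios of cluster variables and to infinite products of minors.
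\end{abstract}

\keywords{totally positive matrices, determinantal inequalities, positive tropical Grassmannian}
\maketitle

\section{Introduction}
Let $M^{>0}_{k,n}$ be the set of \emph{totally positive} $k\times n$ matrices, that is, real matrices whose minors are all positive. For $I\subseteq[k]$ and $J\subseteq[n]$ with $|I|=|J|\ge1$, write $\Delta_{I,J}(A)$ for the minor of $A$ in rows $I$ and columns $J$. By a \emph{ratio} we mean a function
\begin{equation}\label{eq:R}
R=\prod_{I,J}\Delta_{I,J}^{\alpha_{I,J}},\qquad \alpha_{I,J}\in\mathbb{R}.
\end{equation}
We put $|R|=\sum|\alpha_{I,J}|$. For integer exponents this is the total number of factors in the numerator and the denominator. The ratio is \emph{bounded} if it is bounded above on $M^{>0}_{k,n}$. Equivalently, one may work with ratios of Pl\"ucker coordinates on the positive Grassmannian $Gr^{>0}(k,k+n)$, see \cite{BF}.

The problem of describing the bounded ratios goes back to Fallat and Johnson \cite{FJ}. Ratios of products of two minors were classified in \cite{FGJ} for principal minors and in \cite{Sk} in general, see also \cite{BF}. Soskin and Gekhtman \cite{SG} showed that boundedness is decided by the leading monomials of the minors in a network parameterization, and deduced that the bounded ratios form a polyhedral cone. They also found bounded ratios that do not factor into the so-called primitive ones. Baldi and Kummer \cite{BK} have since extended the tropical description of the cone to arbitrary semialgebraic sets.

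These results tell us when there is a bound, but an actual inequality requires its value. The following was conjectured in \cite{BF}. It is a consequence of the subtraction-free conjecture of \cite{FGJ}.

\begin{conj}\label{c:one}
Every bounded ratio is bounded by $1$.
\end{conj}

The conjecture holds for ratios of products of two minors \cite{Sk,BF}. Gekhtman, Greenberg and Soskin \cite{GGS} proved it for $Gr(2,n)$, for $Gr(3,n)$ with $n\le8$, and for $Gr(4,8)$, by finding all extreme rays of the cone. For $k\ge3$ and general $n$, comparing each minor with its leading monomial gives $R\le n^{k(k-1)|R|/2}$. As far as we know, no bound per factor that stays finite as $n\to\infty$ has been obtained for any $k\geq3$. A similar question about uniform constants is asked for Lorentzian matrices in \cite{HHSW}, see also \cite{BK,TW}. Our main result gives such a bound for every $k$. Throughout the paper,
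$$C_k=(4k)^{10k(k+1)}.$$

\begin{thm}\label{t:main}
For all $k$ and $n$, every ratio $R$ that is bounded on $M^{>0}_{k,n}$ satisfies
$$R(A)\le C_k^{\,|R|}\qquad\text{for all }A\in M^{>0}_{k,n}.$$
\end{thm}

The proof uses no information about extreme rays. We approximate the matrix instead of factoring the ratio. Each minor is a sum of monomials in the weights of a planar network. Let $\hD_{I,J}(y)$ denote the largest of these monomials at positive weights $y$. The vectors $(\log\hD_{I,J}(y))_{I,J}$ are the points of the positive tropical Grassmannian of \cite{SW}, and a bounded ratio is at most $1$ when its minors are replaced by the $\hD_{I,J}(y)$.

\begin{thm}\label{t:approx}
For every $A\in M^{>0}_{k,n}$ there are random positive weights $y$ such that
$$\E\,\bigl|\log\hD_{I,J}(y)-\log\Delta_{I,J}(A)\bigr|\le\log C_k\qquad\text{for all }I,J.$$
\end{thm}

By duality, Conjecture~\ref{c:one} says that the vector of logarithms of the minors of $A$ lies in the convex hull of the positive tropical Grassmannian. Theorem~\ref{t:approx} places it within $\ell^\infty$-distance $\log C_k$ of that hull. Its distance from the tropical Grassmannian itself can be of order $\log n$ (Proposition~\ref{p:det}). For $k=2$ this is the logarithmic loss familiar from Gromov's approximation of hyperbolic spaces by trees \cite{Gr}. Replacing one tree by a random tree is a standard device in metric geometry \cite{Ba}, and Theorem~\ref{t:approx} is a statement of this kind, with additive error and in any rank.

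We start from the Gumbel-max identity, which writes the logarithm of a sum as an expected maximum. Hazan and Jaakkola \cite{HJ} applied it one variable at a time to bound partition functions, and our lower estimate follows their argument. Independent perturbations of the weights, however, overshoot the minors by an amount that grows with $n$. The new ingredient is a rule that reduces each perturbed weight according to the errors accumulated before it. Total positivity is what allows a single rule to serve all minors at once.

The paper is organized as follows. In Section 2 we recall the network parameterization and express the minors through iterated sums. Section 3 contains the construction of the random weights and the two main estimates. Theorems~\ref{t:main} and~\ref{t:approx} are proved in Section 4. In Section 5 we treat subtraction-free formulas and infinite products, and give a case where the same approach yields the constant $1$. Section 6 states what is not proved here.

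\section{Preliminaries}
\subsection{Planar networks}
Take a grid of $k$ horizontal lines, numbered from bottom to top, and $n$ vertical lines, numbered from left to right. Source $i$ is the left end of horizontal line $i$, and sink $j$ is the bottom end of vertical line $j$. Horizontal edges point to the right and have weight $1$. Vertical edges point down. The vertical edge $e_{ij}$ that leaves the crossing of horizontal line $i$ and vertical line $j$ has weight $x_{ij}>0$. Let $A(x)$ be the matrix whose $(i,j)$ entry is the total weight of the paths from source $i$ to sink $j$.

\begin{thm}[{\cite{Li}, \cite[Theorem 6.5]{Po}}]\label{t:net}
The map $x\mapsto A(x)$ is a bijection from $\mathbb{R}_{>0}^{k\times n}$ onto $M^{>0}_{k,n}$. The minor $\Delta_{I,J}(A(x))$ is the sum of the weights of all families of vertex-disjoint paths from the sources $I$ to the sinks $J$.
\end{thm}

This is the network used in \cite{SG}, with edge weights in place of face weights. The two sets of parameters are related by an invertible monomial substitution. We define $\hD_{I,J}(x)$ as the largest weight of a family from $I$ to $J$.

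\subsection{Bounded ratios and leading monomials}
We need only the easy half of the criterion in \cite[Section 3]{SG}.

\begin{lem}\label{l:trop}
If the ratio \eqref{eq:R} is bounded, then $\sum\alpha_{I,J}\log\hD_{I,J}(y)\le0$ for all positive weights $y$.
\end{lem}
\begin{proof}
Let $y^t=(y_{ij}^t)$. As $t\to\infty$ we have $t^{-1}\log\Delta_{I,J}(A(y^t))\to\log\hD_{I,J}(y)$, while $\log R(A(y^t))$ stays bounded above.
\end{proof}

The next observation explains why the weights in Theorem~\ref{t:approx} have to be random.

\begin{prop}\label{p:det}
Let $A\in M^{>0}_{2,n}$, $n\geq 2$, have rows $(1,\dots,1)$ and $(1,2,\dots,n)$. For any positive weights $y$, some minor satisfies $|\log\hD_{I,J}(y)-\log\Delta_{I,J}(A)|\ge\frac16\log(n-1)$.
\end{prop}
\begin{proof}
For $i<j$ the quotient $\Delta_{\{1,2\},\{i,j\}}/(\Delta_{\{1\},\{i\}}\Delta_{\{1\},\{j\}})$ equals $j-i$ at $A$. The same quotient formed from the $\hD(y)$ equals $q(i,j)=\max_{i<s\le j}y_{2s}$. If every error is at most $\theta$, then
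$$\log(n-1)-3\theta\le\log q(1,n)=\max_j\log q(j-1,j)\le3\theta.\qedhere$$
\end{proof}

\subsection{Iterated sums}
Suppose that each position $s\in[N]$ carries a letter $c(s)$ from a finite alphabet and a weight $x_s>0$. Let $w=w_1\cdots w_r$ be a word and $0\le a\le b\le N$. An \emph{occurrence} of $w$ in $(a,b]$ is a sequence $a<s_1<\dots<s_r\le b$ with $c(s_i)=w_i$. Given a second system of positive weights $y_s$, put
$$S_w(a,b)=\sum x_{s_1}\cdots x_{s_r},\qquad \hS_w(a,b)=\max\ y_{s_1}\cdots y_{s_r},$$
where the sum and the maximum run over all occurrences. Both are $0$ if there is no occurrence, and both are $1$ for the empty word. Iterated sums over the max-plus semiring are studied, for other purposes, in \cite{DET}.

To apply this to the network, list its $N=kn$ vertical edges column by column from left to right, and from top to bottom within each column. Give $e_{ij}$ the letter $i$. In particular, $e_{1j}$ has position $kj$.

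\begin{lem}\label{l:words}
Let $m=k(k+1)/2$. For any $I,J$ there is a set $W$ of at most $k^m$ words such that
$$\Delta_{I,J}(A(x))=\sum_{w\in W}T_w,\qquad \hD_{I,J}(y)=\max_{w\in W}\widehat T_w .$$
Here each $T_w$ is a product of factors $S_u(a,b)$ over pairwise disjoint intervals $(a,b]$, the total length of the words $u$ is at most $m$, and $\widehat T_w$ is the product of the corresponding factors $\hS_u(a,b)$.
\end{lem}
\begin{proof}
Put a token on each horizontal line in $I$. Read a letter $i\ge2$ as moving a token from line $i$ to line $i-1$, which is legal if line $i$ is occupied and line $i-1$ is not. Read the letter $1$ as removing a token from line $1$, which is legal if that line is occupied. Let $W$ be the set of words that remove all tokens by legal moves. They all have length $\sum_{i\in I}i\le m$, so $|W|\le k^m$.

Every directed path meets the vertical edges in the listed order. A path using $e_{ij}$, $i\geq2$, collides with another path at the lower end of this edge exactly when line $i-1$ is occupied at that moment. Hence a set of vertical edges comes from a vertex-disjoint family from $I$ to $J$ if and only if its letters spell a word in $W$ and its edges with letter $1$ are the $e_{1j}$, $j\in J$. The family is determined by this set.

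Let $J=\{j_1<\dots<j_l\}$ and $j_0=0$. Write $w\in W$ as $u_1\,1\,u_2\,1\cdots u_l\,1$, where no $u_q$ contains the letter $1$. The families that spell $w$ have total weight
$$T_w=\prod_{q=1}^l S_{u_q}(kj_{q-1},\,kj_q-1)\;S_1(kj_q-1,\,kj_q),$$
and their largest weight at $y$ is the same product with $\hS$ in place of $S$.
\end{proof}

For a position $s$, a nonempty word $v$, and $a<s$ with $S_v(a,s-1)>0$, define
$$\lambda_v(a,s)=\frac{S_{v\,c(s)}(a,s)}{S_v(a,s-1)}.$$
Informally, a weight of this size at position $s$ would by itself account for the whole sum $S_{v\,c(s)}(a,s)$. The following inequality is the point where total positivity enters.

\begin{lem}\label{l:tp}
Let $w=v\,c(s)$ and $a\le a'<s$, and assume that $S_v(a',s-1)>0$. Then
$$\lambda_v(a',s)\le\frac{S_w(a,s)-S_w(a,a')}{S_v(a,s-1)}.$$
\end{lem}
\begin{proof}
Set $S_v(a,b)=0$ for $a>b$. The matrix $(S_v(a,b))_{a,b}$ is a product of nonnegative diagonal matrices and of matrices of the forms $(\one_{i<j})$ and $(\one_{i\le j})$. All these have nonnegative $2\times2$ minors, and by the Cauchy--Binet formula so does their product. Thus for $u\le s$
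$$S_v(a',u-1)\,S_v(a,s-1)\le S_v(a,u-1)\,S_v(a',s-1).$$
Multiply by $x_u$ and sum over all $u\in(a',s]$ with $c(u)=c(s)$. This gives
$$S_w(a',s)\,S_v(a,s-1)\le\bigl(S_w(a,s)-S_w(a,a')\bigr)S_v(a',s-1).\qedhere$$
\end{proof}

\section{Random weights for iterated sums}
In this section we fix an integer $m\ge2$ and assume that the alphabet has at most $m$ letters. The letters $c(s)$ and weights $x_s$ are arbitrary. We construct random weights $y_s$ for which $\hS_w(a,b)$ approximates $S_w(a,b)$ for all words of length at most $m$ and all intervals. Put
$$\varepsilon=\frac1{16m},\qquad p=1-\varepsilon,\qquad B=(16m)^2,\qquad K=B^{4m}.$$
Note that $K^{4\varepsilon}=B$.

\subsection{The construction}
A \emph{Fr\'echet variable} $\eta$ has $\Prob(\eta\le t)=e^{-1/t}$ for $t>0$. Thus $1/\eta$ is a standard exponential variable, $\E\log\eta$ is Euler's constant $\gamma>\frac12$, and $\E\,\eta^p=\Gamma(\varepsilon)\le1/\varepsilon$. If the $\eta_s$ are independent Fr\'echet variables and $\sigma_s\ge0$, then
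\begin{equation}\label{eq:max}
\max_s\sigma_s\eta_s\quad\text{has the same law as}\quad\Bigl(\sum_s\sigma_s\Bigr)\eta .
\end{equation}

Take independent Fr\'echet variables $\eta_s^{(i)}$, $s\in[N]$, $i\in[m]$. Let $\F_s$ be the $\sigma$-algebra generated by the $\eta_u^{(i)}$ with $u\le s$. Set
$$\xi_s=\max_{i}\eta_s^{(i)},\qquad \ell_s=x_s\xi_s .$$
Then $\xi_s$ has the law of $m\eta$, so $\E\,\xi_s^p\le m/\varepsilon=B/16$ and $\Prob(\xi_s>t)\le m/t$. Integrating the last bound, we obtain for $V=\sigma\xi_s$, $\sigma>0$,
\begin{equation}\label{eq:mom}
\E\bigl[V^{1+\varepsilon}\one_{V\le1/2}\bigr]\le\frac{(1+\varepsilon)m\sigma}{\varepsilon}\le\frac{B\sigma}8,\qquad
\E\bigl[V^{p}\one_{V>1/2}\bigr]\le\frac{2^\varepsilon m\sigma}{\varepsilon}\le\frac{B\sigma}8 .
\end{equation}

To see why $y_s=\ell_s$ will not do, let the letters alternate $1,2,1,2,\dots$, with weights $2^i$ and $2^{-i}$ on the $i$th pair. Then $S_{12}(0,N)$ has order $N$. A product of two independent Fr\'echet variables has tail of order $(\log t)/t$, so the corresponding maximum has order at least $N\log N$. We therefore reduce the weights $\ell_s$.

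Suppose that $y_1,\dots,y_{s-1}$ have been defined. For a word $v$ with $1\le|v|\le m-1$ and an integer $j\ge0$, define the \emph{anchor} $a(s,v,j)$ as the largest $a<s$ such that
$$S_v(a,s-1)>0\qquad\text{and}\qquad\lambda_v(a,s)\ge2^j\ell_s .$$
If the anchor exists, put
$$\rho(s,v,j)=\frac{\hS_v(a,s-1)}{S_v(a,s-1)},\qquad a=a(s,v,j).$$
Otherwise put $\rho(s,v,j)=0$. Only finitely many anchors exist, and they are determined by $\xi_s$. Finally, set
$$G_s=\sum_{v,\,j}\Bigl(\frac{\rho(s,v,j)}{2^{j/2}K}\Bigr)^{p},\qquad D_s=\max\bigl(1,G_s^{1/p}\bigr),\qquad y_s=\frac{\ell_s}{D_s}.$$
The weight $y_s$ is positive and $\F_s$-measurable, and by construction
\begin{equation}\label{eq:damp}
y_s\le\ell_s,\qquad y_s\,\rho(s,v,j)\le2^{j/2}K\ell_s\quad\text{for all }v,j.
\end{equation}

\subsection{The upper estimate}

\begin{prop}\label{p:up}
For every word $w$ of length $r$, $1\le r\le m$, and all $a\le b$,
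$$\E\bigl[\hS_w(a,b)^p\mid\F_a\bigr]\le B^{2r-1}S_w(a,b)^p .$$
\end{prop}
\begin{proof}
We use induction on $r$ and may assume that $S_w(a,b)>0$. Write $\E_a$ for the expectation given $\F_a$. For $r=1$, the inequality $y_s\le\ell_s$ and \eqref{eq:max} give the bound $(B/16)S_w(a,b)^p$.

Let $r\ge2$ and $w=v\,w_r$. Put $F(s)=S_w(a,s)$ and $f(s)=S_v(a,s-1)$. Let $P$ be the set of $s\in(a,b]$ with $c(s)=w_r$ and $f(s)>0$. Every occurrence of $w$ in $(a,b]$ ends in $P$, and
$$F(s)=\sum_{u\in P,\ u\le s}x_uf(u).$$
For $i\ge0$ let $F_i=2^{-i}F(b)$ and $P_i=\{s\in P: F_i/2<F(s)\le F_i\}$. These sets partition $P$. Let $X_i$ be the largest $y$-weight of an occurrence that ends in $P_i$. We will show that
\begin{equation}\label{eq:epoch}
\E_aX_i^p\le\tfrac14B^{2r-1}F_i^p .
\end{equation}
This suffices, since $\hS_w(a,b)^p\le\sum_iX_i^p$ and $\sum_i2^{-ip}<4$.

Fix $i$ with $P_i\neq\emptyset$, and let $t$ and $t'$ be the smallest and largest elements of $P_i$. An occurrence $s_1<\dots<s_r$ with $s_r\in P_i$ is of one of three types.

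\smallskip
\emph{Type 1: $s_r=t$.} Its weight is at most $\hS_v(a,t-1)\,x_t\xi_t$. Here $\xi_t$ is independent of $\F_{t-1}$, and $x_tf(t)\le F_i$. By induction, this type contributes at most $\frac1{16}B^{2r-2}F_i^p$ to $\E_aX_i^p$.

\smallskip
\emph{Type 2: $s_1\le t<s_r$.} Its weight is at most $\hS_{w'}(a,t)\,\hS_{w''}(t,t')$ for one of the $r-1$ factorizations $w=w'w''$ into nonempty words. Apply the induction hypothesis first to the second factor, given $\F_t$, and then to the first. Since $S_{w'}(a,t)S_{w''}(t,t')\le F(t')\le F_i$, this type contributes at most $(m-1)B^{2r-2}F_i^p$.

\smallskip
\emph{Type 3: $t<s_1$.} Its weight is at most $F_iY_s$, where $s=s_r$ and
$$Y_s=\frac{y_s\,\hS_v(t,s-1)}{F_i},\qquad s\in P_i,\ s>t.$$
Introduce
$$\sigma_s=\frac{x_sf(s)}{F_i},\qquad V_s=\sigma_s\xi_s,\qquad Z_s=\frac{\hS_v(t,s-1)}{f(s)} .$$
Then $\sum_s\sigma_s\le1$ and $Y_s\le V_sZ_s$. The variable $Z_s$ is $\F_{s-1}$-measurable, and $\E_aZ_s^p\le B^{2r-3}$ by induction, because $S_v(t,s-1)\le f(s)$. We claim that
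\begin{equation}\label{eq:claim}
Y_s\le KV_s^{1/2}\qquad\text{whenever }V_s\le\tfrac12 .
\end{equation}

Assume that $V_s\le\frac12$. We have $\lambda_v(a,s)/\ell_s=F(s)/(F_iV_s)$, and this number lies between $1$ and $1/V_s$. Choose $j\ge0$ with
$$2^j\ell_s\le\lambda_v(a,s)<2^{j+1}\ell_s .$$
Then $2^j\le1/V_s$, and the anchor $a^*=a(s,v,j)$ exists and satisfies $a^*\ge a$. Next, $F(t)>F_i/2\ge F(s)/2$. So for every $a'\in[t,s)$ with $S_v(a',s-1)>0$, Lemma~\ref{l:tp} gives
$$\lambda_v(a',s)\le\frac{F(s)-F(t)}{f(s)}<\frac12\lambda_v(a,s)<2^j\ell_s .$$
Therefore $a\le a^*<t$, and
$$\hS_v(t,s-1)\le\hS_v(a^*,s-1)=\rho(s,v,j)\,S_v(a^*,s-1)\le\rho(s,v,j)\,f(s).$$
By \eqref{eq:damp}, $Y_s\le2^{j/2}K\ell_sf(s)/F_i=2^{j/2}KV_s\le KV_s^{1/2}$. This proves \eqref{eq:claim}.

When $V_s\le\frac12$, we combine the two bounds on $Y_s$:
$$Y_s^{\,p+4\varepsilon}\le(V_sZ_s)^p\,(KV_s^{1/2})^{4\varepsilon}=B\,Z_s^p\,V_s^{1+\varepsilon}.$$
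Since $Y^p\le1+Y^{p+4\varepsilon}$ for $Y\geq0$, it follows that
$$\max_sY_s^p\le1+\sum_sZ_s^p\Bigl(B\,V_s^{1+\varepsilon}\one_{V_s\le1/2}+V_s^p\one_{V_s>1/2}\Bigr).$$
The variable $V_s$ is independent of $\F_{s-1}$. By \eqref{eq:mom} and $\sum\sigma_s\le1$, the third type contributes at most $\bigl(1+\frac18(B+1)B^{2r-2}\bigr)F_i^p$.

\smallskip
The three contributions add up to at most $(m+1+B/8)\,B^{2r-2}F_i^p$. As $m+1\le B/8$, we obtain \eqref{eq:epoch}.
\end{proof}

A consequence is that the weights are reduced only rarely.

\begin{cor}\label{c:rare}
For every $s$,
$$\E\bigl[G_s\mid\eta_s^{(1)},\dots,\eta_s^{(m)}\bigr]\le\delta:=\tfrac14\,6^{-m}.$$
\end{cor}
\begin{proof}
The conditioning fixes the anchors and does not affect $y_1,\dots,y_{s-1}$. By Proposition~\ref{p:up}, each $\rho(s,v,j)^p$ has conditional expectation at most $B^{2m-3}$. There are at most $m^m$ words $v$. Also $\sum_j2^{-jp/2}\le4$ and $K^p\ge B^{3m}$. Thus the conditional expectation of $G_s$ is at most $4B^{-3}(m/B)^m\le\delta$.
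\end{proof}

\subsection{The lower estimate}

\begin{prop}\label{p:low}
For every word $w$ of length $r\le m$ and all $a\le b$ with $S_w(a,b)>0$,
$$\E\log\hS_w(a,b)\ge\log S_w(a,b).$$
\end{prop}
\begin{proof}
We select one occurrence of $w$, from its last letter to its first. For $1\le i\le r$ and $t$ with $S_{w_1\cdots w_i}(a,t)>0$, let
$$\pi_i(u\,|\,t)=\frac{x_u\,S_{w_1\cdots w_{i-1}}(a,u-1)}{S_{w_1\cdots w_i}(a,t)}\qquad\text{if }a<u\le t\text{ and }c(u)=w_i,$$
and let $\pi_i(u\,|\,t)=0$ for all other $u$. These numbers sum to $1$ over $u$. Put $s_{r+1}=b+1$. For $i=r,r-1,\dots,1$, define
$$U_i=\max_u\ \pi_i(u\,|\,s_{i+1}-1)\,\eta_u^{(i)},$$
and let $s_i$ be the almost surely unique position where the maximum is attained.

The position $s_{i+1}$ and the variables $U_{i+1},\dots,U_r$ depend only on the $\eta_u^{(i')}$ with $i'>i$. Hence, by \eqref{eq:max}, $U_1,\dots,U_r$ are independent Fr\'echet variables. The product of the numbers $\pi_i(s_i\,|\,s_{i+1}-1)$ telescopes to $x_{s_1}\cdots x_{s_r}/S_w(a,b)$. Since $\ell_{s_i}\ge x_{s_i}\eta_{s_i}^{(i)}$, we get
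$$\hS_w(a,b)\ge\prod_{i=1}^ry_{s_i}\ge S_w(a,b)\prod_{i=1}^r\frac{U_i}{D_{s_i}} .$$
As $\E\log U_i=\gamma>\frac12$, it remains to prove that $\E\log D_{s_i}\le\frac12$ for each $i$.

The position $s_i$ is correlated with the variables $G_s$, so Corollary~\ref{c:rare} does not apply to it directly. We compare with a sum over all possible selections. Let $h(z)=\min(1,z^2)$ and
$$\Theta=\prod_{q=i}^rh(U_q),\qquad
\Omega=\sum_{u_i<\dots<u_r}G_{u_i}\prod_{q=i}^rh\Bigl(\pi_q(u_q\,|\,u_{q+1}-1)\,\eta_{u_q}^{(q)}\Bigr).$$
Here $u_{r+1}=b+1$, and the sum is over the sequences for which all the $\pi_q$ are defined and positive. The sequence $(s_i,\dots,s_r)$ is one of them, so $G_{s_i}\Theta\le\Omega$.

For a Fr\'echet variable $\eta$ and $\sigma>0$ we have
$$\E\,h(\sigma\eta)=\int_0^12z\,\Prob(\sigma\eta>z)\,dz\le2\sigma .$$
In each term of $\Omega$, the factors with $q>i$ are independent of one another and of $\F_{u_i}$, and $G_{u_i}$ is $\F_{u_i}$-measurable. Together with Corollary~\ref{c:rare}, this shows that the term has expectation at most $\delta\prod_q2\pi_q(u_q\,|\,u_{q+1}-1)$. Summing over $u_i$, then over $u_{i+1}$, and so on, we find $\E\,\Omega\le2^m\delta$.

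On the other hand, $\E[1/h(U_q)]\le1+\E\,U_q^{-2}=3$, so $\E\,\Theta^{-1}\le3^m$. Finally, $\log D_s\le\sqrt{G_s}$, because $\log z\le(2/e)\sqrt z$ and $p>2/e$. The Cauchy--Schwarz inequality now gives
$$\E\log D_{s_i}\le\E\sqrt{\Omega/\Theta}\le\sqrt{6^m\delta}=\tfrac12 .\qedhere$$
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
Write $A=A(x)$ by Theorem~\ref{t:net}. For $k=1$ take $y=x$. For $k\ge2$ apply the construction of Section 3 to the vertical edges of the network, with $m=k(k+1)/2$. Fix $I,J$, and abbreviate $\Delta=\Delta_{I,J}(A)$, $\hD=\hD_{I,J}(y)$ and $X=\log(\hD/\Delta)$. We use the notation of Lemma~\ref{l:words}.

Some $w\in W$ has $T_w\ge k^{-m}\Delta$. Proposition~\ref{p:low}, applied to each factor of $\widehat T_w$, gives
\begin{equation}\label{eq:lo}
\E X\ge-m\log k .
\end{equation}
For any $w\in W$, the factors of $\widehat T_w$ belong to disjoint intervals. Applying Proposition~\ref{p:up} to them in turn, from right to left, we get $\E\,\widehat T_w^{\,p}\le B^{2m}T_w^p\le B^{2m}\Delta^p$. Hence $\E\,e^{pX}\le k^mB^{2m}$. Since $16m\le(4k)^2$, we have $1+k^mB^{2m}\le(4k)^{9m}$. By Jensen's inequality,
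\begin{equation}\label{eq:hi}
\E\max(X,0)\le\frac1p\,\E\log\bigl(1+e^{pX}\bigr)\le\frac{9m}p\log(4k).
\end{equation}
Now $|X|=2\max(X,0)-X$ and $18/p\le19$. So \eqref{eq:lo} and \eqref{eq:hi} yield $\E|X|\le20m\log(4k)=\log C_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $y$ be the random weights that Theorem~\ref{t:approx} provides for $A$. By Lemma~\ref{l:trop}, for every value of $y$,
$$\log R(A)\le\sum_{I,J}\alpha_{I,J}\bigl(\log\Delta_{I,J}(A)-\log\hD_{I,J}(y)\bigr).$$
Taking expectations gives $\log R(A)\le|R|\log C_k$.
\end{proof}

After one Pl\"ucker coordinate is normalized to $1$, the remaining Pl\"ucker coordinates of a point of $Gr^{>0}(k,k+n)$ are the minors of a matrix in $M^{>0}_{k,n}$. So Theorem~\ref{t:main} holds, with the same constant, for ratios of Pl\"ucker coordinates on every positive Grassmannian of $k$-planes.

\section{Further inequalities}
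\subsection{Subtraction-free formulas}
Theorem~\ref{t:approx} controls the error itself and not only its mean. It therefore passes to nonlinear expressions. A \emph{formula of size $L$} is built by addition, multiplication and division from $L$ leaves, each of which is a minor or the constant $1$.

\begin{cor}\label{c:formula}
Let $\Phi_1,\dots,\Phi_q$ be formulas of sizes $L_1,\dots,L_q$. If $\prod\Phi_i^{\alpha_i}$ is bounded on $M^{>0}_{k,n}$, then it is at most $(2C_k)^{\sum|\alpha_i|L_i}$ there.
\end{cor}
\begin{proof}
For a formula $\Phi$ of size $L$, let $\widehat\Phi(y)$ be obtained by replacing each minor by $\hD_{I,J}(y)$ and each sum by a maximum. Then $\Phi(A(y^t))^{1/t}\to\widehat\Phi(y)$ as $t\to\infty$. As in Lemma~\ref{l:trop}, it follows that $\sum\alpha_i\log\widehat\Phi_i(y)\le0$.

By induction on the formula, $|\log\Phi(A)-\log\widehat\Phi(y)|$ is at most $(L-1)\log2$ plus the sum of the errors at the leaves. For the weights of Theorem~\ref{t:approx}, its expectation is thus at most $L\log(2C_k)$. We conclude as in the proof of Theorem~\ref{t:main}.
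\end{proof}

Every cluster variable of the Grassmannian is given by such a formula, since it arises from a cluster of Pl\"ucker coordinates by exchange relations \cite{Sc}. Bounded ratios of cluster variables were described in \cite{GGS} in finite type. Corollary~\ref{c:formula} bounds them for all Grassmannians, with a constant per factor that depends only on $k$ and on the size of the formula for that factor.

\subsection{Infinite products}
Since $C_k$ does not depend on $n$, the leading monomials also control products of infinitely many minors.

\begin{cor}
Let $A$ be a totally positive matrix with $k$ rows and infinitely many columns. Suppose that $\sum|\alpha_{I,J}|$ and $\sum|\alpha_{I,J}\log\Delta_{I,J}(A)|$ are finite. Suppose also that $\sum\alpha_{I,J}\log\hD_{I,J}(y)\le0$ for all positive weights $y$ at which this series converges absolutely. Then
$$\prod_{I,J}\Delta_{I,J}(A)^{\alpha_{I,J}}\le C_k^{\,\sum|\alpha_{I,J}|}.$$
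\end{cor}
\begin{proof}
The weights $x_{ij}$ in the first $n$ columns depend only on the first $n$ columns of $A$. The weight $y_s$ depends only on the weights and random variables at positions up to $s$. So the construction, and with it Theorem~\ref{t:approx}, applies to $A$. Then $\E\sum|\alpha_{I,J}\log\hD_{I,J}(y)|$ is finite. The series therefore converges absolutely almost surely, and we may take expectations term by term.
\end{proof}

\subsection{A case with constant $1$}
When only minors of order at most two are required to be positive, averaging over leading terms can be done without any error. For $k=2$ the next statement is the case of Conjecture~\ref{c:one} proved in \cite{GGS}.

\begin{prop}
Let $\mathcal{M}$ be the set of $k\times n$ matrices whose minors of orders $1$ and $2$ are positive. If a ratio $R$ of such minors is bounded on $\mathcal{M}$, then $R\le1$ on $\mathcal{M}$.
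\end{prop}
\begin{proof}
For a cell $z=(i,j)\in[k-1]\times[n-1]$ put
$$\mu_z=\log\frac{a_{ij}\,a_{i+1,j+1}}{a_{i,j+1}\,a_{i+1,j}}.$$
The set $\mathcal{M}$ is parameterized by the numbers $\mu_z>0$ and by the real vector $\beta$ of logarithms of the entries in the first row and column. Each $\log a_{ij}$ is linear in $(\beta,\mu)$. The minor in rows $i<i'$ and columns $j<j'$ equals $a_{ij}a_{i'j'}(1-e^{-\mu(Q)})$, where $Q=[i,i')\times[j,j')$ and $\mu(Q)=\sum_{z\in Q}\mu_z$. Thus, for a linear form $\Lambda$,
$$\log R=\Lambda(\beta,\mu)+\sum_Q\alpha_Q\log\bigl(1-e^{-\mu(Q)}\bigr).$$

Fix $(\beta,\mu)$. Let $\nu_{z,l}$, $l\ge0$, be independent Poisson variables with means $\mu_z$. Let $l_z$ be the least $l$ with $\nu_{z,l}>0$, and let $H_l=1+\frac12+\dots+\frac1l$, with $H_0=0$. Evaluate $R$ at the parameters $t\beta$ and $t\nu_{z,0}+e^{-tH_{l_z}}$, and let $t\to\infty$. Boundedness gives
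$$\Lambda\bigl(\beta,(\nu_{z,0})_z\bigr)-\sum_Q\alpha_Q\min_{z\in Q}H_{l_z}\le0 .$$
We have $\Prob(\min_{z\in Q}l_z\ge l)=e^{-l\mu(Q)}$, and so
$$\E\min_{z\in Q}H_{l_z}=\sum_{l\ge1}\frac{e^{-l\mu(Q)}}l=-\log\bigl(1-e^{-\mu(Q)}\bigr).$$
Hence the left side of the previous inequality has expectation $\log R$.
\end{proof}

\section{Concluding remarks}
Let $\kappa_k$ be the least constant that can replace $C_k$ in Theorem~\ref{t:main} for all $n$. Conjecture~\ref{c:one} is the statement that $\kappa_k=1$ for every $k$. We have shown that $\kappa_k$ is finite and that $\log\kappa_k=O(k^2\log k)$. We have not shown that $\kappa_k=1$ for any $k\ge3$, and we make no claim that the order $k^2\log k$ is optimal. The content of the theorem is its uniformity in $n$. For square matrices, counting path families already gives $R\le2^{k^2|R|}$.

Two questions seem natural. The first is the value of $\kappa_3$. The second is the growth of $\log\kappa_k$, in particular whether it is subquadratic in $k$. Both are questions about how well an average of positive tropical points can match the minors of one totally positive matrix, and neither requires a list of the extreme bounded ratios.

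\end{document}
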